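\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tC}{\theta_{\mathrm{C}}}
\newcommand{\tL}{\theta_{\mathrm{Lip}}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Escape of Mass and Invariant Distributions]{Escape of Mass and Invariant Distributions of Feller Semigroups on Polish Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, under a lower bound condition at a point, the mass which a Feller chain loses at infinity is at most its defect of eventual continuity at that point. The bound is sharp. For continuous test functions a condition weaker than Szarek's is enough, while for Lipschitz test functions Szarek's condition is not. We also characterize the Feller chains that have an invariant distribution.
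\end{abstract}

\maketitle

\section{Introduction}

On a Polish space that is not locally compact, a Feller chain may visit every open set with positive frequency and still have no invariant distribution. Some regularity in the initial state is needed. Szarek \cite{S} and Lasota and Szarek \cite{LS} showed that equicontinuity, together with a lower bound condition, is enough. Gong and Liu \cite{GL} replaced equicontinuity by \emph{eventual continuity}, a notion found independently by Jaroszewska \cite{J}, at the price of a stronger lower bound condition.

We determine when this price has to be paid. The answer depends on the class of test functions. We also show that existence requires much less than eventual continuity: it suffices that the asymptotic oscillation of the semigroup be smaller than the trivial bound.

\bigskip

Throughout, $(X,\rho)$ is a complete separable metric space, $P$ is a Feller transition kernel on $X$, $(\Phi_n)$ is the associated chain, and $Q^m=\frac1m\sum_{n=1}^mP^n$. We write $O_z$ for an open neighborhood of $z$ and $K^\delta=\{x:\rho(x,K)<\delta\}$. A \emph{test function} is a continuous function $X\to[0,1]$.

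\bigskip
\noindent{\bf Defect of eventual continuity vs. escape of mass}

For a test function $f$, put
\[ D_f(y,z)=\limsup_{m\to\infty}|Q^mf(y)-Q^mf(z)|. \]
The \emph{defect of eventual continuity} at $z$ is
\[ \tC(z)=\sup_f\ \inf_{O_z}\ \sup_{y\in O_z}D_f(y,z), \]
where $f$ runs over all test functions. Define $\tL(z)$ in the same way with Lipschitz test functions. Then $0\le\tL\le\tC\le1$. In \cite{GL}, eventual continuity of $Q^m$ at $z$ is defined with bounded continuous functions, which means $\tC(z)=0$. Lipschitz functions are allowed there as an alternative, which means $\tL(z)=0$.

The \emph{escaping mass} from $z$ is
\[ e(z)=\sup_{\delta>0}\ \inf_{K\text{ compact}}\ \limsup_{m\to\infty}Q^m(z,X\setminus K^\delta). \]
By Lemma \ref{lemEsc}, $e(z)=0$ exactly when $\{Q^m(z,\cdot)\}$ is tight, and $e(z)<1$ already yields an invariant distribution.

\bigskip
\noindent{\bf Existence of invariant distributions}

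Szarek's lower bound condition at $z$ reads
\begin{equation}
\text{for every $O_z$ there is $x$ with }\limsup_{m\to\infty}Q^m(x,O_z)>0. \tag{$\mathcal L$}
\end{equation}
Condition $(\mathcal L_S)$ asks for this with $x=z$. Condition $(\mathcal L_{loc})$ asks for $(\mathcal L)$ at all points of a neighborhood of $z$.

\begin{proposition}[{\cite[Proposition 2.1]{S}}]\label{propS}
If $\{P^nf\}$ is equicontinuous at $z$ for every bounded Lipschitz $f$ and $(\mathcal L)$ holds at $z$, then $e(z)=0$.
\end{proposition}

\begin{proposition}[{\cite[Theorems 1.6 and 1.8]{GL}}]\label{propGL}
If $\tL(z)=0$ and $(\mathcal L_S)$ or $(\mathcal L_{loc})$ holds at $z$, then $e(z)=0$.
\end{proposition}

In the equicontinuous case, Bessaih, Kapica and Szarek \cite[Proposition 2]{BKS} let the starting point in $(\mathcal L)$ depend on $m$, and W\c{e}drychowicz and Wi\'snicki \cite{WW} obtained convergence of the averages under a $\liminf$ form of $(\mathcal L_S)$. Gong, Liu, Liu and Liu \cite{GLLL2} showed that tight averages converge when $\tL$ vanishes on all of $X$; their existence criterion retains $(\mathcal L_S)$. Mean ergodicity and asymptotic stability are characterized in \cite{GLLL1,GLLL2,LW} by eventual continuity and lower bounds that are uniform over all starting points.

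Our first theorem removes both $(\mathcal L_S)$ and $(\mathcal L_{loc})$ when the test functions are continuous. It does not even need time averages in the lower bound.

\begin{theorem}\label{thmC}
Suppose that
\begin{equation}
\text{for every $O_z$ there is $x$ with }\limsup_{n\to\infty}P^n(x,O_z)>0. \tag{$\mathcal L_0$}
\end{equation}
Then $e(z)\le\tC(z)$. In particular, an invariant distribution exists if $\tC(z)<1$, and $\{Q^m(z,\cdot)\}$ is tight if $\tC(z)=0$.
\end{theorem}

\begin{remark}
Clearly $(\mathcal L)$ implies $(\mathcal L_0)$. The theorem gives an alternative of Foguel type (compare \cite{LM}). If $\tC<1$ at every point, then either there is an invariant distribution, or $P^n(x,K)\to0$ for every $x$ and every compact $K$.
\end{remark}

For Lipschitz test functions the corresponding statement is false. Thus equicontinuity cannot simply be replaced by eventual continuity in Proposition \ref{propS}.

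\begin{theorem}\label{thmEx}
There are a countable complete metric space $X$, a Feller kernel $P$ and a point $z$ such that:
\begin{enumerate}
\item $\limsup_{n}|P^nf(x)-P^nf(y)|\le(1+\Lip f)\rho(x,y)$ for all $x,y$ and all Lipschitz test functions $f$;
\item for every $O_z$ there is $x$ with $\inf_{n\ge1}P^n(x,O_z)>0$;
\item $P$ has no invariant distribution.
\end{enumerate}
\end{theorem}

The following notion supplies a lower bound condition that does work in the Lipschitz case. Call a Borel set $A$ \emph{null} if $\sup_xQ^m(x,A)\to0$. Call a set \emph{thin} if countably many closed null sets cover it. Similar covers appear in the classical theory of finite invariant measures for operators on $L^1$; see \cite{K}.

\begin{theorem}\label{thmL}
Suppose that
\begin{equation}
\text{no neighborhood of $z$ is thin.} \tag{$\mathcal L_\sigma$}
\end{equation}
Then $e(z)\le\tL(z)$, so an invariant distribution exists if $\tL(z)<1$. If $\tL(z)=0$, then $Q^m(z,\cdot)$ converges weakly to an invariant distribution.
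\end{theorem}

\begin{remark}
Each of $(\mathcal L_S)$ and $(\mathcal L_{loc})$ implies $(\mathcal L_\sigma)$, by Lemma \ref{lemThin}. So Theorem \ref{thmL} contains both criteria of Proposition \ref{propGL}, and upgrades tightness to convergence with regularity at one point only.
\end{remark}

The same method gives a necessary and sufficient condition, with no assumption beyond the Feller property. Put $\Delta(y,z)=\sup_fD_f(y,z)\in[0,1]$, the supremum being over Lipschitz test functions.

\begin{theorem}\label{thmIff}
$P$ has an invariant distribution if and only if, for some $z$, the set $\{y:\Delta(y,z)<1\}$ is not thin.
\end{theorem}

\begin{remark}
If the chains started at $y$ and $z$ can be coupled so that their distance tends to $0$ with probability $p$, then $\Delta(y,z)\le1-p$. Hence, under $(\mathcal L_S)$, an invariant distribution exists as soon as $p>0$ for each $y$ near $z$. No uniformity in $y$ is needed. Asymptotic couplings are a familiar tool for uniqueness \cite{HMS}; here they give existence.
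\end{remark}

\begin{remark}
The examples in Section \ref{secEx} show that these results are sharp in the following respects.
\begin{enumerate}
\item[(i)] In Theorems \ref{thmC} and \ref{thmL}, equality can hold with any value in $[0,1]$.
\item[(ii)] Defect $1$ does not give existence, even under $(\mathcal L_S)$ and $(\mathcal L_{loc})$.
\item[(iii)] In Theorem \ref{thmC}, tightness cannot be improved to convergence.
\item[(iv)] Condition $(\mathcal L_0)$ cannot be replaced by recurrence, and its starting point cannot be allowed to depend on $n$.
\end{enumerate}
\end{remark}

\bigskip
\noindent{\bf Uniqueness of invariant distribution}

A point of eventual continuity lies in the support of at most one ergodic measure \cite[Proposition 1.10]{GL}. A defect below $1/2$ has the same effect.

\begin{proposition}\label{propU}
If $\tL(z)<1$, then at most $1/(1-\tL(z))$ ergodic measures have $z$ in their support.
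\end{proposition}

\bigskip
\noindent{\bf Asymptotic stability}

Say that $P^n$ is \emph{eventually continuous at $z$} if
\[ \lim_{y\to z}\limsup_{n\to\infty}|P^nf(y)-P^nf(z)|=0 \]
for every Lipschitz test function $f$. This implies $\tL(z)=0$. By \cite[Theorem 1.12]{GL}, an aperiodic point in the support of an ergodic measure gives stability on that support, provided $P^n$ is eventually continuous on all of it. We need regularity at one point only.

\begin{theorem}\label{thmS}
Let $P^n$ be eventually continuous at $z$. Assume that for every $O_z$ there is $k\ge0$ with $P^k(z,O_z)>0$ and $P^{k+1}(z,O_z)>0$.
\begin{enumerate}
\item If $(\mathcal L_\sigma)$ holds at $z$, then $P^n(z,\cdot)$ converges weakly to an invariant distribution.
\item If $z\in\Supp\mu$ with $\mu$ ergodic, then $P^n(x,\cdot)\to\mu$ weakly for $\mu$-a.e.\ $x$, and for every $x\in\Supp\mu$ at which $P^n$ is eventually continuous.
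\end{enumerate}
\end{theorem}

Section \ref{secInv} treats existence and uniqueness, Section \ref{secSt} treats stability, and Section \ref{secEx} contains Theorem \ref{thmEx} and the other examples.

Theorems \ref{thmL} and \ref{thmIff}, and Theorem \ref{thmC} under $(\mathcal L)$, extend to measurable Feller semigroups $P_t$. It suffices to apply them to $P=\int_0^\infty e^{-t}P_t\,dt$, for which $Q^m$ differs from $\frac1m\int_0^mP_t\,dt$ by $O(m^{-1/2})$ in total variation, uniformly in the starting point.

\section{Invariant distributions}\label{secInv}

We use the following standard facts. By the Feller property, $P^n(\cdot,A)$ is lower semicontinuous for open $A$ and upper semicontinuous for closed $A$. If an invariant distribution exists, then so does an ergodic one. If $\mu$ is ergodic, then $Q^m(y,\cdot)\to\mu$ weakly for $\mu$-a.e.\ $y$; we call such $y$ \emph{generic}.

Two properties of null sets follow from the definition. They have measure zero under every invariant distribution. If $B$ is null and $c\one_A\le P^n\one_B$ with $c>0$, then $A$ is null.

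\subsection{Some lemmas}

The separated sets in part (3) of the first lemma go back to \cite{S}.

\begin{lemma}\label{lemEsc}
\begin{enumerate}
\item $e(z)=0$ if and only if $\{Q^m(z,\cdot)\}$ is tight.
\item If $e(z)<1$, then there is an invariant distribution.
\item If $0<a<e(z)$, there are $\delta>0$, integers $m_1<m_2<\cdots$ and $(3/\delta)$-Lipschitz test functions $\phi_j$ such that $Q^{m_j}\phi_j(z)>a$ and the sets $\{\phi_j>0\}$ are at mutual distance at least $\delta/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $e(z)=0$ and $\eps>0$. Each single measure is tight, so there are compact $K_l$ with $Q^m(z,K_l^{1/l})\ge1-\eps2^{-l}$ for all $m$. The intersection of the closures of the sets $K_l^{1/l}$ is compact, and has mass at least $1-\eps$ for all $m$. The converse is clear.

(2) Take a dense sequence $(x_i)$ and embed $X$ in $[0,1]^{\mathbb N}$ by $x\mapsto(\rho(x,x_i)\wedge1)_i$. Let $\bar X$ be the closure of the image and $G_\delta=\{\xi\in\bar X:\inf_i\xi_i<\delta\}$. A sequence in $X$ that converges to a point of $\bigcap_{\delta>0}G_\delta$ is $\rho$-Cauchy. Hence $\bigcap_{\delta>0}G_\delta=X$.

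Let $Q^{m_k}(z,\cdot)\to\bar\mu$ weakly on $\bar X$. For compact $K\subset X$, the set $K^\delta$ lies in some closed set $\{\xi:\min_{i\le I}\xi_i\le2\delta\}\subset G_{3\delta}$. So $\bar\mu(G_{3\delta})\ge1-e(z)$ for every $\delta$, and $\lambda=\bar\mu|_X$ has mass at least $1-e(z)>0$.

A nonnegative $g\in\mathrm{C_b}(X)$ is an increasing limit, on $X$, of nonnegative functions in $\mathrm C(\bar X)$. Therefore $\lambda(g)\le\liminf_kQ^{m_k}g(z)$. Taking $g=Pf$ with $0\le f\in\mathrm C(\bar X)$ gives $\lambda P(f)\le\bar\mu(f)$. Since $\lambda P$ is carried by $X$, we get $\lambda P\le\lambda$. The masses are equal, so $\lambda P=\lambda$.

(3) Fix $\delta$ such that $\limsup_mQ^m(z,X\setminus K^\delta)>a$ for every compact $K$. Choose inductively $m_j>m_{j-1}$ and a compact $K_j$, at distance at least $\delta$ from the previous ones, with $Q^{m_j}(z,K_j)>a$. Put $\phi_j=(1-3\rho(\cdot,K_j)/\delta)^+$.
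\end{proof}

The next lemma turns a sequence of test functions into a single one without loss in the constant. It is a random version of the disjointification in Rosenthal's lemma \cite{R}, and replaces the successive extractions in \cite{GL}.

\begin{lemma}\label{lemSel}
Let $f_j\ge0$ be such that $f_A=\sum_{j\in A}f_j$ is a test function for every $A\subset\mathbb N$. Let $m_j\to\infty$, let $z,y_1,y_2,\ldots\in X$, and suppose that
\[ \limsup_{j\to\infty}\big(Q^{m_j}f_j(z)-Q^{m_j}f_j(y_p)\big)\ge b\quad\text{for every }p. \]
Then $\sup_A\limsup_{p}D_{f_A}(y_p,z)\ge b$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$. Let $J_p$ be the infinite set of $j$ for which the difference above exceeds $b-\eps$. Form a random set $A$ by including each integer independently with probability $\eps^2$. The variable
\[ \zeta_{p,j}=\sum_{i\in A,\ i\ne j}Q^{m_j}f_i(y_p) \]
has mean at most $\eps^2$ and is independent of the event $\{j\in A\}$. So the event $E_{p,j}=\{j\in A,\ \zeta_{p,j}\le\eps\}$ has probability at least $\eps^2(1-\eps)$.

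Apply the reverse Fatou inequality first in $j\in J_p$ and then in $p$. It gives a set $A$ such that, for infinitely many $p$, the event $E_{p,j}$ occurs for infinitely many $j\in J_p$. For these $p$ and $j$,
\[ Q^{m_j}f_A(z)-Q^{m_j}f_A(y_p)\ge Q^{m_j}f_j(z)-Q^{m_j}f_j(y_p)-\zeta_{p,j}>b-2\eps. \qedhere\]
\end{proof}

Given $z$, let $R$ be the support of $\sum_{n\ge0}2^{-n}P^n(z,\cdot)$. It contains $z$. The closed set $\{y:P(y,R)=1\}$ has full measure, so it contains $R$; that is, $R$ is absorbing. Consequently $P^n(\cdot,U)$ is lower semicontinuous on $R$ whenever $U$ is relatively open in $R$. If such a $U$ is nonempty, then $P^n(z,U)>0$ for some $n\ge0$, and therefore
\begin{equation}\label{eqPull}
c\one_{O_z\cap R}\le P^n\one_U\quad\text{for some $O_z$ and some $c>0$.}
\end{equation}

For related uses of Baire's theorem in this subject, see \cite{HSZ,LL}.

\begin{lemma}\label{lemThin}
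If no set $O_z\cap R$ is null, then $(\mathcal L_\sigma)$ holds at $z$. It also holds under $(\mathcal L_S)$, under $(\mathcal L_{loc})$, and when $z$ is in the support of an invariant distribution.
\end{lemma}

\begin{proof}
If some $O_z$ is thin, Baire's theorem in $O_z\cap R$ gives a nonempty relatively open $U\subset R$ that is null. By \eqref{eqPull}, some set $O_z'\cap R$ is null. This proves the first claim, and the second follows because $Q^m(z,O_z\cap R)=Q^m(z,O_z)$. Under $(\mathcal L_{loc})$, no nonempty open subset of a small $O_z$ is null, so $O_z$ is not thin by Baire's theorem. Finally, a set of positive invariant measure is not thin.
\end{proof}

\begin{lemma}\label{lemMean}
Let $F$ be a Borel set that is not null. There is a positive linear functional $\nu$ on the bounded Borel functions with $\nu(1)=1$, $\nu P=\nu$ and $\nu(\one_F)>0$. Put $\nu_F(g)=\nu(\one_Fg)/\nu(\one_F)$. For each bounded Borel $f$ there is a number $\bar f$ with
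\[ \lim_{m\to\infty}\ \sup_{n\ge0}|\nu_F(P^nQ^mf)-\bar f|=0. \]
\end{lemma}

\begin{proof}
Choose $x_k$ and $m_k\to\infty$ with $\inf_kQ^{m_k}(x_k,F)>0$. Let $\nu(g)$ be the limit of $Q^{m_k}g(x_k)$ along a free ultrafilter. It has the three stated properties.

Since $(Pg)^2\le P(g^2)$, the operator $P$ is a contraction on the Hilbert space obtained from the form $\nu(gg')$ by taking the quotient and completing. By von Neumann's ergodic theorem, $Q^mf$ converges there to a fixed vector $f^*$. Moreover $\|P^nQ^mf-f^*\|\le\|Q^mf-f^*\|$. Take $\bar f=\langle\one_F,f^*\rangle/\nu(\one_F)$.
\end{proof}

For probability measures $\alpha,\beta$ on $X$, define the \emph{overlap}
\begin{equation}\label{eqOv}
\omega(\alpha,\beta)=(\alpha\wedge\beta)(X)=\inf\{\alpha(g)+\beta(1-g):g\text{ a test function}\}.
\end{equation}
The second expression shows that $\omega$ is weakly upper semicontinuous and concave in $\alpha$. The last lemma is a local form of the zero-two law \cite{OS,D}; we include a proof.

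\begin{lemma}\label{lemSweep}
Let $V$ be null. Suppose there are $N\ge1$ and $c>0$ such that, for each $y\in V$,
\begin{equation}\label{eqSelf}
\omega\big(P^i(y,\cdot),P^{i+d}(y,\cdot)\big)\ge c\quad\text{for some }0\le i<i+d\le N.
\end{equation}
Then $P^n(x,V)\to0$ for every $x\in X$.
\end{lemma}

\begin{proof}
Let $P^{n_k}(x,V)\to\alpha$ with $n_k\to\infty$. We show that $\alpha=0$. Put
\[ \Psi=\sum_{n\ge0}2^{-n-1}P^n(x,\cdot),\qquad \eps_m=\sup_yQ^m(y,V), \]
and let $u(y)$ be the probability that the chain started at $y$ is in $V$ at some time $n\ge0$.

As $\Psi P\le2\Psi$, the operator $P$ is bounded on $L^2(\Psi)$. Passing to a subsequence, we may assume that $P^{n_k-r}\one_V$ converges weakly in $L^2(\Psi)$ to a Borel function $g_r:X\to[0,1]$, for every $r\ge0$. Then $g_0(x)=\alpha$, because $x$ is an atom of $\Psi$. Also, $\Psi$-a.e.,
\[ g_r=Pg_{r+1},\qquad g_r\le u,\qquad \frac1m\sum_{s=1}^mg_{r+s}\le\eps_m. \]
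Start the chain at $x$. For each $s\ge0$, the process $W^s_n=g_{n+s}(\Phi_n)$ is a bounded martingale. Its limit $Z_s$ satisfies
\begin{equation}\label{eqZ}
\mathbb EZ_0=\alpha,\qquad \frac1m\sum_{s=1}^mZ_s\le\eps_m\quad\text{a.s.}
\end{equation}
Let $E$ be the event that $V$ is visited infinitely often. By L\'evy's zero-one law, $u(\Phi_n)\to\one_E$ a.s. Hence $Z_0=0$ a.s.\ off $E$.

To treat $E$, put
\[ \xi^{s,i}_n=\int|g_{n+s+i}(y')-g_{n+s}(\Phi_n)|\,P^i(\Phi_n,dy'). \]
Then $\sum_n\mathbb E(\xi_n^{s,i})^2\le\sum_n\mathbb E[(W^s_{n+i})^2-(W^s_n)^2]\le i$, so $\xi_n^{s,i}\to0$ a.s. Suppose $y=\Phi_n$ satisfies \eqref{eqSelf} with the pair $(i,d)$. Compare both $g_{n+s}(y)$ and $g_{n+s+d}(y)$ with $g_{n+s+i+d}(y')$, and integrate in $y'$ against $P^i(y,\cdot)\wedge P^{i+d}(y,\cdot)$. This gives
\[ c\,|W^s_n-W^{s+d}_n|\le\xi_n^{s,i+d}+\xi_n^{s+d,i}. \]
On $E$, some pair $(i,d)$ occurs for infinitely many $n$. For that $d$ we have $Z_s=Z_{s+d}$ for all $s$. By \eqref{eqZ}, $Z_0\le d\,\eps_{ld}$ for every $l\ge1$. Thus $Z_0=0$ a.s.\ on $E$ as well, and $\alpha=0$.
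\end{proof}

\subsection{Proof of Theorems \ref{thmL} and \ref{thmIff}}

Both rest on the following statement, which holds for every Feller kernel.

\begin{lemma}\label{lemMain}
For each $z$ there is a thin set $N_z$ such that every sequence $(y_p)$ in $X\setminus N_z$ satisfies
\[ \sup_f\ \limsup_{p\to\infty}D_f(y_p,z)\ge e(z), \]
where $f$ runs over the Lipschitz test functions.
\end{lemma}

\begin{proof}
For each rational $a\in(0,e(z))$, take $m_j$ and $\phi_j$ from Lemma \ref{lemEsc}(3). Define the closed sets
\[ F_{a,l}=\{y:Q^{m_j}\phi_j(y)\ge1/l\text{ for all }j\ge l\},\qquad l\ge1. \]
We have $\sum_j\phi_j\le1$ and $\|Q^mQ^{m_j}\phi_j-Q^m\phi_j\|_\infty\le m_j/m$. So, for any $k\ge1$,
\[ \frac kl\,Q^m\one_{F_{a,l}}\le\sum_{j=l}^{l+k-1}Q^mQ^{m_j}\phi_j\le1+\frac1m\sum_{j=l}^{l+k-1}m_j. \]
Letting $m\to\infty$ and then $k\to\infty$ shows that $F_{a,l}$ is null. Put $N_z=\bigcup_{a,l}F_{a,l}$.

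If $y_p\notin N_z$, then $\liminf_jQ^{m_j}\phi_j(y_p)=0$ for each $a$, while $Q^{m_j}\phi_j(z)>a$. Every sum $\sum_{j\in A}\phi_j=\sup_{j\in A}\phi_j$ is a Lipschitz test function. Apply Lemma \ref{lemSel} with $b=a$, and let $a\uparrow e(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmL}]
By $(\mathcal L_\sigma)$ there are $y_p\notin N_z$ with $y_p\to z$. Lemma \ref{lemMain} gives $e(z)\le\tL(z)$.

Now let $\tL(z)=0$. Fix a Lipschitz test function $f$ and $\eps>0$. The closed sets
\[ F_N=\{y:|Q^mf(y)-Q^mf(z)|\le\eps\text{ for all }m\ge N\} \]
cover a neighborhood of $z$, so some $F=F_N$ is not null. For $m\ge N$, the functional of Lemma \ref{lemMean} satisfies $|Q^mf(z)-\nu_F(Q^mf)|\le\eps$, and $\nu_F(Q^mf)$ converges. Hence the upper and lower limits of $Q^mf(z)$ differ by at most $2\eps$.

So $Q^mf(z)$ converges for every bounded Lipschitz $f$. Since $e(z)=0$, the sequence $Q^m(z,\cdot)$ is tight and therefore converges weakly. The limit is invariant by the Feller property.
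\end{proof}

\begin{proof}[Proof of Theorem \ref{thmIff}]
If there is no invariant distribution, then $e(z)=1$ for every $z$ by Lemma \ref{lemEsc}(2). Lemma \ref{lemMain}, applied to constant sequences, gives $\{y:\Delta(y,z)<1\}\subset N_z$.

Conversely, let $\mu$ be ergodic and let $z$ be generic. Then $\Delta(y,z)=0$ for every generic $y$. These points have full $\mu$-measure, so they do not form a thin set.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}

\begin{proof}
Assume $\tC(z)<e(z)$. We find a neighborhood of $z$ that violates $(\mathcal L_0)$. Choose $a$ and $c>0$ with $\tC(z)+c<a<e(z)$, and take $m_j,\phi_j$ from Lemma \ref{lemEsc}(3).

{\bf Step 1}. We claim that the closed sets
\[ C_j=\big\{y:\omega\big(Q^{m_j}(y,\cdot),Q^{m_j}(z,\cdot)\big)\ge c\big\} \]
cover an open neighborhood $O$ of $z$. If not, there are $y_p\to z$ outside all of them. Split $\mathbb N$ into infinite sets $J_1,J_2,\ldots$. For $j\in J_p$, formula \eqref{eqOv} gives a test function $g_j$ with
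\[ Q^{m_j}g_j(y_p)+Q^{m_j}(1-g_j)(z)<c. \]
Put $f_j=g_j\phi_j$. Since $\phi_j-(1-g_j)\le f_j\le g_j$, we get
\[ Q^{m_j}f_j(z)-Q^{m_j}f_j(y_p)>a-c\quad\text{for }j\in J_p. \]
The sets $\{f_j>0\}$ are uniformly separated, so every $f_A$ is a test function. Lemma \ref{lemSel} yields $\tC(z)\ge a-c$, a contradiction. This is the only place where we use test functions that need not be Lipschitz.

{\bf Step 2}. We show that
\begin{equation}\label{eqOff}
P^n(x,O\setminus R)\to0\quad\text{for every }x.
\end{equation}
Since $R$ is absorbing, $P^n\one_R$ increases to a function $h$ with $Ph=h$ and $h=1$ on $R$. As $Q^{m_j}(z,R)=1$, we have $h(y)\ge Q^{m_j}(y,R)\ge c$ for $y\in C_j$. Thus $h\ge c$ on $O$, and
\[ h(x)=P^nh(x)\ge P^n(x,R)+cP^n(x,O\setminus R). \]
Letting $n\to\infty$ proves \eqref{eqOff}.

It remains to find $O_z\subset O$ such that $V=O_z\cap R$ satisfies $P^n(x,V)\to0$ for all $x$. By Baire's theorem in $O\cap R$, some $C_j$ contains a nonempty relatively open subset $U$ of $R$. Write $M=m_j$ and $\psi=Q^M(z,\cdot)$. There are two cases.

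{\bf Step 3}. Suppose $P^k(z,U)=0$ for all $k>k_0$. The set
\[ \{y\in R:P^k(y,U)=0\text{ for all }k>k_0\} \]
is closed and has full measure under each $P^n(z,\cdot)$. So it equals $R$. A trajectory that enters $U$ therefore a.s.\ stays out of $U$ after $k_0$ more steps, and $P^n(x,U)\to0$ for every $x$. By \eqref{eqPull} the same is true of some $V=O_z\cap R$, as required.

{\bf Step 4}. Suppose instead that $P^k(z,U)>0$ for infinitely many $k$. Fix an integer $L\ge2/c^2$, and choose such times $k_1,\ldots,k_L$ with $k_{l+1}\ge k_l+M$. By lower semicontinuity, there are $\beta>0$ and $O_z\subset O$ with
\[ P^{k_l}(y,U)\ge\beta\quad\text{for all }y\in V=O_z\cap R\text{ and }l\le L. \]
Since $\tL(z)\le\tC(z)<e(z)$, Theorem \ref{thmL} shows that $(\mathcal L_\sigma)$ fails at $z$. By Lemma \ref{lemThin} we may shrink $O_z$ so that $V$ is null.

We verify \eqref{eqSelf}. Fix $y\in V$, and let $\kappa_l$ be $P^{k_l}(y,\cdot)$ conditioned on $U$. By \eqref{eqOv} and $U\subset C_j$, we have $\omega(\kappa_lQ^M,\psi)\ge c$. So $(\kappa_lQ^M)\wedge\psi=u_l\psi$ with $0\le u_l\le1$ and $\psi(u_l)\ge c$. From
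\[ L^2c^2\le\psi\Big(\big(\textstyle\sum_lu_l\big)^2\Big)\le L+\displaystyle\sum_{l\ne l'}\psi(u_lu_{l'}) \]
we obtain $l<l'$ with $\psi(u_lu_{l'})\ge c^2-1/L\ge c^2/2$. The measure $\beta u_lu_{l'}\psi$ lies below both $P^{k_l}Q^M(y,\cdot)$ and $P^{k_{l'}}Q^M(y,\cdot)$. The minimum of two measures is subadditive in each of them, so
\[ \frac{\beta c^2}2\le\frac1M\sum_{s,t=1}^M\omega\big(P^{k_l+s}(y,\cdot),P^{k_{l'}+t}(y,\cdot)\big). \]
One of these overlaps is at least $\beta c^2/(2M)$, and $k_l+s<k_{l'}+t\le k_L+M$. Lemma \ref{lemSweep} now gives $P^n(x,V)\to0$ for all $x$. Together with \eqref{eqOff}, this contradicts $(\mathcal L_0)$.
\end{proof}

\subsection{Proof of Proposition \ref{propU}}

\begin{proof}
Let $\mu_1,\ldots,\mu_k$ be distinct ergodic measures whose supports contain $z$, and let $\eps>0$. They are mutually singular, so there are Lipschitz test functions $g_i$ with $\sum_ig_i\le1$ and $\mu_i(g_i)>1-\eps$. Generic points of $\mu_i$ come arbitrarily close to $z$. Hence $\liminf_mQ^mg_i(z)\ge1-\eps-\tL(z)$. Summing over $i$ gives $k(1-\eps-\tL(z))\le1$.
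\end{proof}

\section{Asymptotic stability}\label{secSt}

\begin{proof}[Proof of Theorem \ref{thmS}]
(1) By Theorem \ref{thmL}, $Q^m(z,\cdot)$ converges weakly to an invariant distribution. So it suffices to show that $g_n(z)$ converges, where $g_n=P^nf$ and $f$ is a Lipschitz test function.

Fix $\eps>0$. The closed sets
\[ F_N=\{y:|g_n(y)-g_n(z)|\le\eps\text{ for all }n\ge N\} \]
increase with $N$ and cover some $O_z$. Take $k$ as in the hypothesis. The functions $P^k(\cdot,O_z)$ and $P^{k+1}(\cdot,O_z)$ are positive near $z$. Hence the closed sets
\[ H_N=\{y\in F_N:P^i(y,F_N)\ge1/N\text{ for }i=k,k+1\} \]
also cover a neighborhood of $z$. Some $H=H_N$ is therefore not null. Let $\nu$ be given by Lemma \ref{lemMean} for $H$.

For $i\in\{k,k+1\}$, $n\ge N$ and $y\in H$,
\begin{align*}
P^i(g_n^2)(y)-g_{n+i}(y)^2&=\int\big(g_n(y')-g_{n+i}(y)\big)^2P^i(y,dy')\\
&\ge\frac1N\Big(\big(|g_n(z)-g_{n+i}(z)|-2\eps\big)^+\Big)^2.
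\end{align*}
The left side is nonnegative on all of $X$, and $\nu$ assigns it the value $\nu(g_n^2)-\nu(g_{n+i}^2)$. This tends to $0$, because $\nu(g_n^2)$ is nonincreasing. Thus $\limsup_n|g_n(z)-g_{n+i}(z)|\le2\eps$ for both values of $i$. It follows that $\limsup_n|g_n(z)-g_{n+1}(z)|\le4\eps$. As $\eps$ is arbitrary, $g_{n+1}(z)-g_n(z)\to0$.

Consequently $g_n(z)-P^nQ^mf(z)\to0$ for each fixed $m$. For $n\ge N$ we also have $|P^nQ^mf(z)-\nu_H(P^nQ^mf)|\le\eps$. Letting $n\to\infty$ and then $m\to\infty$, Lemma \ref{lemMean} gives $\limsup_n|g_n(z)-\bar f|\le\eps$. Hence the upper and lower limits of $g_n(z)$ differ by at most $2\eps$, and $g_n(z)$ converges.

(2) Part (1) applies by Lemma \ref{lemThin}. The limit is $\mu$, because $\tL(z)=0$ and generic points come arbitrarily close to $z$. For a Lipschitz test function $f$, put $w=\limsup_n|P^nf-\mu(f)|$. Fatou's lemma gives $w\le Pw$. So $w=Pw$ $\mu$-a.e., and $w$ is $\mu$-a.e.\ constant by ergodicity. Since $w$ is continuous at $z$ and $w(z)=0$, this constant is $0$. A countable convergence-determining family of such $f$ gives the first assertion. If $P^n$ is eventually continuous at $x\in\Supp\mu$, then $w$ is continuous at $x$, so $w(x)=0$.
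\end{proof}

\section{Examples}\label{secEx}

Most of the examples come from one construction. Let $(Y,d)$ be a countable complete metric space with a Feller kernel $S$ and an isolated point $z$. Form $X$ by adding countably many new points $x$, each with a base point $\pi(x)\in Y$ and a height $\ell(x)>0$. On $Y$, put $\pi(x)=x$ and $\ell(x)=0$. Define
\[ \rho(x,x')=\ell(x)+d(\pi(x),\pi(x'))+\ell(x')\qquad(x\ne x'). \]
The new points are isolated. A Cauchy sequence is either eventually constant or has heights tending to $0$, so $X$ is complete.

Write $\|\cdot\|$ for the total variation distance, normalized to be at most $1$. Suppose that $P=S$ on $Y$, that a step never increases the height, and that from any $x$ the law of $\pi(\Phi_1)$ is within $2\ell(x)$ of $S(\pi(x),\cdot)$. Then
\[ |Pf(x)-Sf(\pi(x))|\le(2+\Lip f)\ell(x) \]
for Lipschitz test functions $f$, and so $P$ is Feller. All the kernels that we build on such spaces have these properties.

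In the \emph{basic model}, the new points are the triples $(k,t,v)$ with $k\ge1$, $t\ge0$ and $v\in Y$. Such a point has base point $v$ and height $2^{-k}$. From $(k,t,v)$ the chain moves to $(k,t+1,v')$, where $v'$ has law
\[ (1-2^{-k}-4^{-k})\,S(v,\cdot)+2^{-k}S^{t+1}(z,\cdot)+4^{-k}\delta_z. \]
The last term gives
\begin{equation}\label{eqLow}
P^n\big((k,0,z),\{x:\rho(x,z)\le2^{-k}\}\big)\ge4^{-k}\quad\text{for all }n\ge1.
\end{equation}
Start at $(k,t,v)$, and let $b_n$ be the total variation distance between the law of $\pi(\Phi_n)$ and $S^{t+n}(z,\cdot)$. Then $b_{n+1}\le(1-2^{-k}-4^{-k})b_n+4^{-k}$, so $\limsup_nb_n\le2^{-k}$. Hence every test function satisfies
\begin{equation}\label{eqTrack}
\limsup_{n\to\infty}|P^nf(k,t,v)-S^{t+n}f(z)|\le2^{-k}+\sup_{\ell(x)=2^{-k}}|f(x)-f(\pi(x))|.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmEx}]
In the basic model, take $Y=\{0,1,2,\ldots\}$ with the discrete metric, $z=0$, and $S(i,\cdot)=\frac12(\delta_i+\delta_{i+1})$. A binomial law of growing order is asymptotically invariant under a fixed shift. Therefore
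\begin{equation}\label{eqBin}
\|S^{t+n}(i,\cdot)-S^n(0,\cdot)\|\to0\quad\text{for all }i,t\ge0.
\end{equation}
With \eqref{eqTrack}, this gives $\limsup_n|P^nf(x)-P^nf(0)|\le(1+\Lip f)\ell(x)$ for all $x$. Statement (1) follows, since $\ell(x)+\ell(y)\le\rho(x,y)$ for $x\ne y$. Statement (2) follows from \eqref{eqLow}. Finally, $X$ is countable and every state is transient, which proves (3).
\end{proof}

\begin{example}[Equality]
Fix $s\in[0,1]$. Let $Y=\{*,0,1,2,\ldots\}$ with the discrete metric, and $z=0$. Let $*$ be absorbing, let $S(0,\cdot)=(1-s)\delta_*+s\delta_1$, and let $S(i,\cdot)=\delta_{i+1}$ for $i\ge1$. Add points $(k,v)$, $k\ge1$, with base point $v$ and height $2^{-k}$. From $(k,v)$ move to $(k,v')$, where $v'$ has law $(1-2^{-k})S(v,\cdot)+2^{-k}\delta_0$.

The chain started at $(k,0)$ is at $(k,0)$ with probability $2^{-k}$ at each positive time. So $(\mathcal L_0)$ and $(\mathcal L_\sigma)$ hold at $0$. Its probability of being at $(k,*)$ tends to $b=(1-2^{-k})(1-s)$, whereas $P^n(0,\{*\})=1-s$. Hence
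\[ D_f((k,0),0)\le1-b+|f(k,*)-f(*)| \]
for every test function, and $\tC(0)\le s$. Clearly $e(0)=s$. By Theorem \ref{thmL}, $e(0)=\tL(0)=\tC(0)=s$.
\end{example}

\begin{example}[Defect one]
This example is of a classical type; compare \cite{OU}. Restrict an irrational rotation to an invariant dense $G_\delta$ subset $X$ of the circle of Lebesgue measure zero. Give $X$ any complete compatible metric. All orbits are equidistributed, so $(\mathcal L_S)$ and $(\mathcal L_{loc})$ hold everywhere. By unique ergodicity of the rotation, $X$ carries no invariant distribution. Thus $\tL=\tC=1$ everywhere.
\end{example}

\begin{example}[Tightness without convergence]
Let $z$ be the binary sequence $0^{1!}1^{2!}0^{3!}1^{4!}\cdots$, let $S$ be the shift, and let $Y$ be the orbit closure of $z$. Every point of $Y$ outside the orbit changes symbol at most once. So $Y$ is countable and compact, and $z$ is isolated in $Y$.

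In the basic model, $(\mathcal L)$ holds at $z$ by \eqref{eqLow}. Since $Y$ is compact, the right side of \eqref{eqTrack} tends to $0$ as $k\to\infty$ for every test function. Ces\`aro averages are asymptotically unaffected by the shift $t$, so $\tC(z)=0$. But the frequency of zeros in $z$ has upper limit $1$ and lower limit $0$, so $Q^m(z,\cdot)$ does not converge. By Theorem \ref{thmL}, both $(\mathcal L_S)$ and $(\mathcal L_{loc})$ fail at $z$, although Theorem \ref{thmC} applies.
\end{example}

\begin{example}[Weaker lower bounds]
Simple random walk on $\mathbb Z$ is recurrent, has $\tC\equiv0$, and has no invariant distribution. So recurrence cannot replace $(\mathcal L_0)$.

Next take $X$ and $S$ as in the proof of Theorem \ref{thmEx}, but let $t$ count down. For $t\ge1$, move from $(k,t,v)$ to $(k,t-1,v')$, where $v'$ has law $(1-2^{-k})S(v,\cdot)+2^{-k}\delta_0$. From $(k,0,v)$, move into $Y$ with law $S(v,\cdot)$. Every trajectory enters $Y$, so \eqref{eqBin} gives $\|P^n(x,\cdot)-P^n(0,\cdot)\|\to0$ for all $x$. Thus $\tC\equiv0$, and there is no invariant distribution. Yet from $(k,n,0)$ the chain is within $2^{-k}$ of $0$ with probability at least $2^{-k}$ at each of the first $n$ times. So the starting point in $(\mathcal L_0)$ or $(\mathcal L)$ cannot depend on time, in contrast with the equicontinuous case \cite{BKS}.
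\end{example}

\begin{thebibliography}{99}

\bibitem{BKS} H. Bessaih, R. Kapica and T. Szarek, \emph{Criterion on stability for Markov processes applied to a model with jumps}, Semigroup Forum 88 (2014), 76--92.

\bibitem{D} Y. Derriennic, \emph{Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires}, Ann. Inst. H. Poincar\'e Sect. B 12 (1976), 111--129.

\bibitem{GL} F.-Z. Gong and Y. Liu, \emph{Ergodicity and asymptotic stability of Feller semigroups on Polish metric spaces}, Sci. China Math. 58 (2015), 1235--1250; arXiv:1409.8441.

\bibitem{GLLL1} F. Gong, Y. Liu, Y. Liu and Z. Liu, \emph{Asymptotic stability for non-equicontinuous Markov semigroups}, arXiv:2302.11782.

\bibitem{GLLL2} F. Gong, Y. Liu, Y. Liu and Z. Liu, \emph{Ergodicity for eventually continuous Markov--Feller semigroups on Polish spaces}, arXiv:2412.19029.

\bibitem{HMS} M. Hairer, J. C. Mattingly and M. Scheutzow, \emph{Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations}, Probab. Theory Related Fields 149 (2011), 223--259.

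\bibitem{HSZ} S. C. Hille, T. Szarek and M. A. Ziemla\'nska, \emph{Equicontinuous families of Markov operators in view of asymptotic stability}, C. R. Math. Acad. Sci. Paris 355 (2017), 1247--1251.

\bibitem{J} J. Jaroszewska, \emph{On asymptotic equicontinuity of Markov transition functions}, Statist. Probab. Lett. 83 (2013), 943--951.

\bibitem{K} U. Krengel, \emph{Ergodic Theorems}, de Gruyter, Berlin, 1985.

\bibitem{LM} A. Lasota and M. C. Mackey, \emph{Chaos, Fractals, and Noise}, 2nd ed., Springer, New York, 1994.

\bibitem{LS} A. Lasota and T. Szarek, \emph{Lower bound technique in the theory of a stochastic differential equation}, J. Differential Equations 231 (2006), 513--533.

\bibitem{LL} Y. Liu and Z. Liu, \emph{Relation between the eventual continuity and the e-property for Markov--Feller semigroups}, Acta Math. Appl. Sin. Engl. Ser. 40 (2024), 1--16.

\bibitem{LW} Z. Liu and J. Wan, \emph{Asymptotic stability and mean ergodicity of Feller processes on Polish spaces}, arXiv:2511.13404.

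\bibitem{OS} D. Ornstein and L. Sucheston, \emph{An operator theorem on $L_1$ convergence to zero with applications to Markov kernels}, Ann. Math. Statist. 41 (1970), 1631--1639.

\bibitem{OU} J. C. Oxtoby and S. M. Ulam, \emph{On the existence of a measure invariant under a transformation}, Ann. of Math. 40 (1939), 560--566.

\bibitem{R} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. 37 (1970), 13--36.

\bibitem{S} T. Szarek, \emph{Feller processes on nonlocally compact spaces}, Ann. Probab. 34 (2006), 1849--1863.

\bibitem{WW} S. W\c{e}drychowicz and A. Wi\'snicki, \emph{On some results on the stability of Markov operators}, arXiv:1604.02968.

\end{thebibliography}

\end{document}
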